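\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}

\title[A Short Proof of the Line Bound]
{A Short Proof of the Line Bound for Signed Point-Charge Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a signed inverse-power potential be restricted to a line, and suppose
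that \(m\geq1\) terms survive when equal kernels are merged.  Duan proved that
there are at most \(2m-1\) critical points, counted with multiplicity if no
surviving source lies on the line.  Oliveira independently obtained the bound
for distinct points.  We give a short proof of Duan's full theorem and of the
projective paired Haar theorem behind it.  Following Oliveira, we transpose an
interpolation matrix to obtain a planar field \(g\).  We then count the
solutions of \(g=\pm\delta\) for a small real \(\delta\).  This removes the
analysis of degenerate points on the axis, which both earlier proofs require,
and multiplicities cost only a bound on the degree of a polynomial.  With \(r\)
surviving sources on the line, the same argument gives the sharp bound
\(2m-r-1\), again with multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Along a line, finitely many charges of arbitrary signs produce the potential
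\begin{equation}\label{eq:F}
  F(t)=\sum_{\nu=1}^{\ell}
  \eta_\nu\bigl((t-a_\nu)^2+b_\nu^2\bigr)^{-\alpha},
  \qquad \alpha>0,
\end{equation}
with \(\eta_\nu,a_\nu\in\R\) and \(b_\nu\geq0\).  We wish to count the zeros of
\(F'\) away from the sources.  Terms with the same kernel may cancel, so the
count is expressed through the number \(m\leq\ell\) of kernels that survive.

The bound \(2\ell-1\) was conjectured for \(\alpha\geq\frac12\) by Gabrielov,
Novikov, and Shapiro \cite[Conjecture~1.9]{GNS}, and was restated for positive
charges by Edelsbrunner, Fillmore, and Oliveira \cite[Conjecture~3]{EFO}.  We
know of two proofs, both valid for all \(\alpha>0\).

Duan \cite{Duan} obtains the bound \(2m-1\), with multiplicity when the
surviving sources are off the line, from a Haar theorem for linear forms divided
by powers of quadratics.  Gegenbauer polynomials and an index count show that a
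Wronskian does not vanish.  A homotopy in the exponent and Anisov's theorem on
convex projective curves make this local statement global.  Sources on the line
require a separate smoothing argument.

Oliveira \cite{Oliveira} gives a shorter proof, which counts only distinct
critical points.  Transposing an evaluation matrix produces a planar potential
of collinear charges with too many critical points.  To count them, Oliveira
classifies the homogeneous solutions of the axisymmetric equation and computes
the degrees of their gradients.  Two parametric applications of Sard's theorem
then reduce the problem to a Morse function, to which a degree count applies.

We keep Oliveira's transposition and the use of a planar degree count, and
change what is counted.  Let \(g\) be the field produced by transposition,
regarded as a complex function.  It is real on the axis and vanishes at
infinity.  The proof rests on two observations.
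\begin{enumerate}[label=(\alph*)]
\item Each zero of \(g\), including the one at infinity, yields two solutions of
\(g=\pm\delta\) for small \(\delta>0\).  On the axis and at infinity this is the
intermediate value theorem, however degenerate the zero may be.  We never need
the index of such a zero, or even that it is isolated in the plane.
\item Transposition turns a zero of multiplicity \(n\) into a pole of order at
most \(n\).  There we need only that the index is at least \(-n\), and this
holds because the leading term has a polynomial numerator of degree at most
\(n\).
\end{enumerate}
Special functions, the classification of homogeneous solutions, transversality,
and convex curves are thus all avoided.  Sources on and off the line are treated
together.  The whole argument is in Sections~\ref{sec:jets}--\ref{sec:proofs},
and its only topological tool is the winding number.

Some ingredients are classical.  Equation \eqref{eq:CR} below is a first-order
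form of Weinstein's axisymmetric equation \cite{Weinstein}, on which both
earlier proofs also rely.  The nonreal case of Lemma~\ref{lem:zeros} is a basic
property of pseudoanalytic functions \cite{Bers}, and appears in gradient form
in \cite{Duan,Oliveira}.  Perturbing with both signs to detect zeros of even
order is a standard device for Chebyshev systems \cite[Chapter~I]{KS}; Duan uses
a version of it on the original line \cite[Section~6.3]{Duan}.

\section{Reduction and main results}\label{sec:results}

Group the terms of \eqref{eq:F} into classes according to the point
\(a_\nu+ib_\nu\), and add the coefficients within each class.  Let
\(z_1,\ldots,z_m\) be the points whose class sums \(c_1,\ldots,c_m\) are nonzero,
and let \(r\) be the number of these points that are real.  Put
\[
  F_{\rm red}(t)=\sum_{j=1}^m c_j|t-z_j|^{-2\alpha},
  \qquad t\in D_{\rm red}=\R\setminus\{z_1,\ldots,z_m\}.
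\]
This function extends \(F\), whose domain is
\(D_{\rm orig}=\R\setminus\{a_\nu:b_\nu=0\}\).  We write \(\ord_t f\) for the
order of vanishing of an analytic function \(f\) at \(t\).  It is zero if
\(f(t)\neq0\), and infinite if \(f\) vanishes near \(t\).

\begin{theorem}[Signed line theorem]\label{thm:line}
Let \(\alpha>0\).  Then \(F\equiv0\) on \(D_{\rm orig}\) if and only if all class
sums vanish, that is, \(m=0\).  In that case \(F_{\rm red}\equiv0\) and all
points of \(D_{\rm orig}\) are critical.  If \(m\geq1\), then
\begin{equation}\label{eq:bound}
  \sum_{t\in D_{\rm orig}}\ord_tF'
  \;\leq\;\sum_{t\in D_{\rm red}}\ord_tF_{\rm red}'
  \;\leq\;2m-r-1\;\leq\;2\ell-1.
\end{equation}
\end{theorem}

\begin{remark}[Comparison with the known statement]
Theorem~\ref{thm:line} contains every alternative of
\cite[Theorem~2.1]{Duan}, as well as the refinement in
\cite[Remark~6.4]{Duan}.  For \(r\geq1\) it is stronger, since those statements
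then count only distinct points.
\end{remark}

We deduce it from a bound for a larger family of functions.

\begin{theorem}[Haar bound with real poles]\label{thm:haar}
Let \(\beta>\frac12\).  Let \(z_j=x_j+iy_j\), \(1\leq j\leq m\), be distinct
points with \(y_j\geq0\), exactly \(r\) of them real.  Consider the \(N=2m-r\)
functions
\begin{equation}\label{eq:family}
  \frac{t-x_j}{|t-z_j|^{2\beta}}\quad(1\leq j\leq m),
  \qquad\qquad
  \frac{y_j}{|t-z_j|^{2\beta}}\quad(y_j>0).
\end{equation}
A real linear combination of them whose coefficients are not all zero has at
most \(N-1\) zeros in \(\R\setminus\{z_1,\ldots,z_m\}\), counted with
multiplicity.
\end{theorem}

For \(\beta>1\), the following consequence is \cite[Theorem~2.3]{Duan}.

\begin{corollary}[Projective paired Haar theorem]\label{cor:projective}
Let \(\beta>\frac12\), and let \(Q_1,\ldots,Q_m\) be positive-definite real
quadratic forms in \((u,v)\), no two proportional.  If the real linear forms
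\(L_1,\ldots,L_m\) are not all zero, then the zeros of \(\sum_jL_j/Q_j^\beta\) on
\(\RP^1\) have total multiplicity at most \(2m-1\).  In particular, the space of
all such sums has dimension \(2m\).
\end{corollary}

\section{Multipole fields and the jet matrix}\label{sec:jets}

Fix \(\beta>\frac12\) and write \(z=x+iy\).  For \(z\neq0\), define
\[
  K(z)=\frac{\bar z}{|z|^{2\beta}},
  \qquad
  K_n=(-\partial_x)^{n-1}K\quad(n\geq1).
\]
A \emph{multipole field} is a function
\begin{equation}\label{eq:field}
  g(z)=\sum_{k=1}^{s}\sum_{n=1}^{n_k}\lambda_{k,n}K_n(z-t_k)
  \qquad\text{on }\Omega=\CC\setminus\{t_1,\ldots,t_s\},
\end{equation}
where \(s\geq1\), the \emph{poles} \(t_k\) are real and distinct, the
\(\lambda_{k,n}\) are real, and \(\lambda_{k,n_k}\neq0\) for each \(k\).  Its
\emph{degree} is \(n_1+\cdots+n_s\).  Such a field is real analytic and satisfies
\(g(\bar z)=\overline{g(z)}\), so it is real on the real axis.

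The next step is the transposition of \cite[Proposition~3]{Oliveira}, applied to
derivatives as well as values; compare also \cite[Proposition~3.2]{Duan}.

\begin{proposition}[Transposition]\label{prop:transpose}
Suppose that a nontrivial real combination of the functions \eqref{eq:family}
has at least \(N\) zeros in \(\R\setminus\{z_1,\ldots,z_m\}\), counted with
multiplicity.  Then some multipole field of degree at most \(N\) has at least
\(N\) distinct zeros.
\end{proposition}

\begin{proof}
Choose distinct zeros \(t_k\) and integers \(n_k\geq1\) with \(\sum_kn_k=N\),
such that the combination vanishes to order at least \(n_k\) at \(t_k\).  Form
the \(N\times N\) matrix with entries \(\phi^{(n-1)}(t_k)\).  Its columns are
indexed by the functions \(\phi\) in \eqref{eq:family}, and its rows by the pairs
\((k,n)\) with \(1\leq n\leq n_k\).  The columns are dependent, hence so are the
rows: there are real \(\lambda_{k,n}\), not all zero, with
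\[
  \sum_{k,n}\lambda_{k,n}\,\phi^{(n-1)}(t_k)=0
  \qquad\text{for every }\phi\text{ in \eqref{eq:family}}.
\]
Define \(g\) by \eqref{eq:field}.  After zero terms are dropped, it is a
multipole field of degree at most \(N\).  Since
\[
  K(z_j-t)=-\frac{(t-x_j)+iy_j}{|t-z_j|^{2\beta}},
  \qquad
  \partial_t^{\,n-1}K(z_j-t)=K_n(z_j-t),
\]
the relations above say that \(g(z_j)=0\) for every \(j\).  Then
\(g(\bar z_j)=0\) too.  The points \(z_j\) and \(\bar z_j\) form a set of
\(2m-r=N\) elements, none of which is a \(t_k\).
\end{proof}

\section{Indices and the zero count}\label{sec:index}

For \(\beta=1\) we have \(K(z)=1/z\), and a multipole field of degree \(d\) is a
rational function of degree \(d\) vanishing at infinity.  The resulting bound on
its zeros holds for every \(\beta>\frac12\).

\begin{theorem}[Zeros of multipole fields]\label{thm:count}
A multipole field of degree \(d\) has at most \(d-1\) distinct zeros.
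\end{theorem}

If \(h\) is continuous and nonzero on a punctured neighborhood of \(q\), let
\(\ind_qh\) be its winding number on a small counterclockwise circle about \(q\).
We use two standard facts; see \cite[\S\S5--6]{Milnor}.
\begin{enumerate}[label=(W\arabic*)]
\item Continuous functions with \(|h_1-h_2|<|h_2|\) on a circle have the same
winding number there.
\item If \(h\) is continuous and nonzero on a closed disk with finitely many
interior points removed, then its winding number on the boundary is the sum of
its indices at those points.
\end{enumerate}

Put \(\partial_{\bar z}=\frac12(\partial_x+i\partial_y)\).  We have
\(\partial_{\bar z}K=(1-\beta)|z|^{-2\beta}\) and \(\im K=-y|z|^{-2\beta}\), so
\(K\) solves
\begin{equation}\label{eq:CR}
  y\,\partial_{\bar z}h=(\beta-1)\im h.
\end{equation}
This equation is linear over \(\R\), is preserved by real translations and by
\(\partial_x\), and holds for real constants.  It therefore holds for \(g-c\)
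whenever \(g\) is a multipole field and \(c\in\R\).

\begin{lemma}[Zeros]\label{lem:zeros}
Let \(h\not\equiv0\) be a real-analytic solution of \eqref{eq:CR} on a connected
open set, taking real values at real points, and let \(h(q)=0\).  If
\(q\notin\R\), or if \(q\in\R\) and \(h_x(q)\neq0\), then \(q\) is an isolated
zero and \(\ind_qh\geq1\).
\end{lemma}

\begin{proof}
Let \(q\notin\R\), and let \(P\) be the first nonzero homogeneous term of the
Taylor series of \(h\) at \(q\), of degree \(k\geq1\).  By \eqref{eq:CR},
\(\partial_{\bar z}h=O(|z-q|^k)\).  Its term of degree \(k-1\), which is
\(\partial_{\bar z}P\), must vanish.  Hence
\(h(z)=A(z-q)^k+O(|z-q|^{k+1})\) with \(A\neq0\).  The zero is isolated and has
index \(k\) by (W1).

Let \(q\in\R\), so that \(h_x(q)\) is real.  Differentiating \eqref{eq:CR} in
\(y\) gives \(h_x+ih_y=2(\beta-1)\im h_y\) at \(q\).  Taking real and imaginary
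parts, we find \(h_y(q)=ih_x(q)/(2\beta-1)\).  Thus
\[
  h(z)=h_x(q)\Bigl(x-q+\frac{iy}{2\beta-1}\Bigr)+O(|z-q|^2).
\]
Since \(2\beta-1>0\), the zero is isolated and has index \(1\).
\end{proof}

\begin{lemma}[Poles]\label{lem:poles}
The field \eqref{eq:field} tends to \(0\) at infinity.  At each pole \(t_k\) we
have \(|g|\to\infty\) and \(\ind_{t_k}g\geq-n_k\).
\end{lemma}

\begin{proof}
By induction, \(K_n=P_n(z,\bar z)/|z|^{2\beta+2n-2}\) with \(P_n\) a homogeneous
polynomial of degree \(n\).  So \(K_n\) is positively homogeneous of degree
\(2-2\beta-n<0\), which gives the first claim.

The function \(K_n\) has no zeros.  On \(\R\setminus\{0\}\) it is, up to sign,
the \((n-1)\)st derivative of the negative power \(|x|^{1-2\beta}\), and so does
not vanish.  A nonreal zero would lie on a whole ray of zeros, contrary to
Lemma~\ref{lem:zeros}.

On the unit circle, \(z^nK_n\) agrees with the polynomial \(z^nP_n(z,1/z)\), whose
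winding number is nonnegative by the argument principle.  Hence
\(\ind_0K_n\geq-n\).  Finally, homogeneity and the absence of zeros give
\[
  g(z)=\lambda_{k,n_k}K_{n_k}(z-t_k)\,\bigl(1+o(1)\bigr)
  \qquad(z\to t_k),
\]
and the remaining claims follow, using (W1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Each component of \(\R\cap\Omega\) has a pole as an endpoint, so \(g\) restricts
to a nonconstant real-analytic function on it.  The restriction
\(g|_{\R\cap\Omega}\) therefore has only countably many zeros and critical
points.  Call a real number \(c\) \emph{regular} if it is neither zero nor a
critical value of this restriction.  All but countably many real numbers are
regular.

\smallskip
\noindent\emph{A regular value is taken at most \(d\) times in \(\Omega\).}
Let \(c\) be regular.  By Lemma~\ref{lem:zeros}, each zero of \(g-c\) is isolated
and has index at least \(1\).  By Lemma~\ref{lem:poles}, these zeros stay away
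from the poles and from infinity, so there are finitely many.  By (W1), \(g-c\)
has the same index as \(g\) at each pole, and on a large circle it has the
winding number of the constant \(-c\), namely \(0\).  Now (W2) gives
\begin{equation}\label{eq:fibre}
  0\geq\#g^{-1}(c)-\sum_kn_k=\#g^{-1}(c)-d.
\end{equation}

\smallskip
\noindent\emph{Each zero, and infinity, gives two solutions of \(g=\pm\delta\).}
Let \(S\) be a finite set of zeros of \(g\).  Choose disjoint closed disks
\(B_q\subset\Omega\) centered at the points \(q\in S\), as follows.  For nonreal
\(q\), use Lemma~\ref{lem:zeros} to make \(g\) nonzero on \(\partial B_q\), with
positive winding number.  For real \(q\), require only that \(g\) be nonzero at
the two real points of \(\partial B_q\).  Choose \(R\) so that \(|z|<R\) contains
all the disks and poles, and \(g(\pm R)\neq0\).  Take \(\delta>0\) smaller than
the minimum of \(|g|\) over the circles with nonreal centers, the real boundary
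points just mentioned, and \(\pm R\), and such that \(\delta\) and \(-\delta\) are
regular.

If \(q\) is nonreal, then \(g-\delta\) and \(g+\delta\) both wind positively on
\(\partial B_q\) by (W1), so each has a zero in \(B_q\) by (W2).  If \(q\) is
real, then \(|g|\) passes from \(0\) to a value above \(\delta\) along each of the
two real radii of \(B_q\).  As \(g\) is real there, each radius contains a
solution of \(g=\pm\delta\) other than its endpoints.  The same holds for each of
the real rays \(x\geq R\) and \(x\leq-R\), because \(g\to0\) at infinity.  All
these solutions are distinct, so \eqref{eq:fibre} yields
\[
  2|S|+2\leq\#g^{-1}(\delta)+\#g^{-1}(-\delta)\leq2d.
\]
Thus \(|S|\leq d-1\).
\end{proof}

\section{Proofs of the Haar and signed line theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:haar}]
If the bound failed, Proposition~\ref{prop:transpose} would give a multipole
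field of degree at most \(N\) with at least \(N\) zeros.  This contradicts
Theorem~\ref{thm:count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:projective}]
Otherwise, finitely many points of \(\RP^1\) carry zeros of total multiplicity at
least \(2m\).  This includes the case in which the sum vanishes identically.
After a linear change of \((u,v)\), all these points lie in the chart
\((u,v)=(t,1)\).  There \(Q_j(t,1)=\kappa_j|t-z_j|^2\) with \(\kappa_j>0\) and
\(y_j>0\), and the \(z_j\) are distinct because no two \(Q_j\) are proportional.
Each \(L_j(t,1)\) is a combination of \(t-x_j\) and \(y_j\).  This contradicts
Theorem~\ref{thm:haar} with \(r=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
If \(m=0\), then \(F_{\rm red}\) is an empty sum, so \(F\) and \(F'\) vanish on
\(D_{\rm orig}\).  If \(m\geq1\), apply Theorem~\ref{thm:haar} with
\(\beta=\alpha+1\) to
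\[
  F_{\rm red}'(t)=-2\alpha\sum_{j=1}^mc_j\frac{t-x_j}{|t-z_j|^{2\beta}}.
\]
This gives the middle inequality in \eqref{eq:bound}.  The other two hold because
\(F_{\rm red}\) extends \(F\) and \(m\leq\ell\).  In particular \(F'\) has
finitely many zeros, so \(F\not\equiv0\) on \(D_{\rm orig}\).
\end{proof}

\section{Point-charge consequences and optimality}

Let \(p>0\) and let \(A_1,\ldots,A_\ell\) be points of a Euclidean space.  On a
line parameterized by arclength, the potential
\(\sum_\nu\eta_\nu|X-A_\nu|^{-p}\) takes the form \eqref{eq:F} with
\(\alpha=p/2\).  Here \(a_\nu\) is the coordinate of the projection of \(A_\nu\),
and \(b_\nu\) is its distance from the line.  By Theorem~\ref{thm:line}, the
restriction either vanishes identically or has at most \(2\ell-1\) critical
points.  The first case cannot occur for positive charges.  This recovers the two
conjectures recalled in the introduction.

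For \(r=0\), configurations like the following appear in
\cite[Theorem~8.5]{Duan} and \cite[Remark~1]{Oliveira}.

\begin{example}[The bound \(2m-r-1\) is attained]
Let \(m\geq1\) and \(0\leq r\leq m\), and choose \(\varepsilon>0\) with
\(\varepsilon^{-2\alpha}>4^\alpha m\).  Put unit charges at \(z_j=j\) for
\(j\leq r\), and at \(z_j=j+i\varepsilon\) for \(r<j\leq m\).  Then
\(F\leq4^\alpha m\) on \(\mathbb Z+\frac12\), whereas at \(1,\ldots,m\) the
potential is larger than this or infinite.  So \(F\) has a local minimum of value
at most \(4^\alpha m\) in each interval \((j,j+1)\) with \(1\leq j<m\).  It also
has a local maximum of larger value in each interval \((j-\frac12,j+\frac12)\)
with \(r<j\leq m\).  These are \(2m-r-1\) distinct critical points.  By
\eqref{eq:bound} they are simple and there are no others.
\end{example}

\begin{example}[The endpoint exponent]
Theorem~\ref{thm:haar} fails at \(\beta=\frac12\).  With \(z_1=0\) and \(z_2=1\),
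the sum of the two functions in \eqref{eq:family} is \(\sgn t+\sgn(t-1)\), which
vanishes on \((0,1)\).
\end{example}

\subsection*{Disclosure of AI assistance}
This note, including its proofs, was produced by the AI system Claude.

\end{document}
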